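# A short proof of the Burdzy–Salisbury test for parabolic minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be the minimal harmonic function at the end of a tube of Lipschitz width $f$. Burdzy and Salisbury showed, under side conditions on $f$, that $h$ is minimal among parabolic functions exactly when $\int^\infty f^3=\infty$. In the other case they identified its minimal components. We give a short proof of their whole theorem, using no boundary estimate other than the elliptic boundary Harnack principle. The proof removes two side conditions and gives the asymptotics of the heat kernel.

## 1. The theorem

Let $d\ge2$, $-\infty\le a<\infty$ and $L\ge1$. Let $f:(a,\infty)\to(0,\infty)$ be $L$-Lipschitz, and put
$$D=\{x=(\tilde x,x^d): x^d>a,\ |\tilde x|<f(x^d)\},\qquad \dot D=D\times(-\infty,0).$$
Let $p_t$ be the Dirichlet heat kernel of $\frac12\Delta$ in $D$, with $p_t=0$ for $t\le0$, and let $G=\int p_t\,dt$. Fix $x_0\in D$. The minimal harmonic function at $+\infty$ is
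$$h(x)=\lim_{y^d\to\infty}G(x,y)/G(x_0,y).$$

A *parabolic* function is a nonnegative solution of $\partial_tv=\frac12\Delta v$. It is *minimal* if every parabolic function below it is a multiple of it. The parabolic Martin boundary of $\dot D$ is defined by pointwise convergence of the kernels
$$\dot K((x,t),(y,t'))=p_{t-t'}(x,y)/p_{-t'}(x_0,y).$$
A boundary point $z$ is minimal if $v=\dot K(\cdot,z)$ is minimal and $\lim_{r\downarrow0}\int p_r(x_0,y)v(y,-r)\,dy=1$. We write $P_z^{x,t}$ for the $v$-transform of space-time Brownian motion $\dot X_r=(X_r,\tau_r)$, where $\tau_r=t-r$. Let $T(u)$ be the hitting time of $\{x^d=u\}$.

Finally, with $u_*=x_0^d+f(x_0^d)/(4L)$, define
$$g(u)=-\int_{D\cap\{u_*<z^d<u\}}G(x_0,z)h(z)\,dz\ \le 0 .$$

**Theorem.**

**(i)** *Suppose $\int^\infty f=\infty$ and $\int^\infty f^3<\infty$. Then $g(u)\to-\infty$, and the following hold.*

* **(A)** *For each $s\in\mathbb R$ there is a minimal point $z_s$ which is the limit of every sequence $(x_k,(g(x_k^d)-s_k)\wedge0)$ with $x_k^d\to\infty$ and $s_k\to s$.*
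* **(B)** *The points $z_s$ are distinct.*
* **(C)** *With $h_s=\dot K(\cdot,z_s)$ we have $h=\int h_s\,\mu(ds)$, where $\mu$ has a smooth, strictly positive density. In particular, $h$ is not minimal as a parabolic function on $\dot D$.*
* **(D)** *For every $s$ and every $(x,t)\in\dot D$, we have $g(u)-\tau_{T(u)}\to s$ almost surely under $P^{x,t}_{z_s}$, and this process is not time-homogeneous. For the $h$-process from any starting point, $T(u)+g(u)$ converges almost surely.*

**(ii)** *If $\int^\infty f^3=\infty$, then $h$ is minimal as a parabolic function on $\dot D$.*

### Previous work

This is Theorem 1.3 of Burdzy and Salisbury [BS], who assume in addition that:

* $\limsup_{u\to\infty}f(u)<\infty$;
* in (i), either $\int_a^\infty f^3<\infty$ or the Lipschitz constant of $f$ is small.

I know of no proof other than theirs. The analogue for one-dimensional diffusions is older; see Rogers [R]. The question for general domains is discussed by Pinchover [P].

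The proof in [BS] starts with two-sided estimates for the variance of lifetimes, obtained from covariance estimates for excursion durations and a lifetime theorem of Cranston type. It then uses the parabolic boundary Harnack principle [FGS], the parabolic Martin representation, time shifts acting on the Martin boundary, and a coupling.

### What is new

None of those tools is used here. Three arguments replace them.

1. Conditionally, $T(u)$ has a **log-concave density**. Large variance then gives approximate translation invariance in total variation, which proves (ii) directly.
2. In case (i), **one martingale** shows that $t+g(X_t^d)$ converges to a random variable $Z$.
3. The function $t\mapsto p_t(x,y)/G(x,y)$ is the density of a lifetime which, after centring, converges in law to $Z$. **Interior regularity in $(x,t)$** turns this into convergence of densities, however close $y$ is to the boundary. The functions $h_s$ are then read off from the density of $Z$.

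The removal of the two extra assumptions, the regularity of $\mu$, and the heat kernel asymptotics (Proposition 4) go beyond [BS].

From [BS] I keep the slicing of the tube, the limit variable $Z$, and the idea of extracting exit times from small balls. Lemma 1 collects standard estimates that have counterparts there. No result of [BS] is assumed.

## 2. Preliminaries

### Notation

Let $W^x$ denote the law of, and expectation for, Brownian motion killed on leaving $D$. The lifetime is $\zeta$. For positive superharmonic $v$ and a stopping time $T$, the $v$-transform has density $v(X_T)/v(x)$ with respect to $W^x$ on $\mathcal F_T\cap\{T<\zeta\}$. The same rule holds in space-time [Do]. We write $P^x,E^x$ for the $h$-transform and $P^x_y,E^x_y$ for the $G(\cdot,y)$-transform. Constants $c,C>0$ and $\theta\in(0,1)$ depend only on $d$ and $L$.

Put $u_0=x_0^d$, $f_n=f(u_n)$ and $u_{n+1}=u_n+f_n/(2L)$. Then $u_n\to\infty$, and $|f-f_n|\le f_n/2$ on $[u_n,u_{n+1}]$. Hence
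$$\int_{u_0}^\infty f\asymp\sum f_n^2,\qquad \int_{u_0}^\infty f^3\asymp\sum f_n^4 .$$
Let $o_n=(0,u_n)$ and $T_n=T(u_n)$. For $n\ge1$ define the following subsets of $D$:
$$\Lambda_n=\{x^d=u_n\},\qquad D_n=\{x^d<u_n\},\qquad U_n=\{u_{n-1}<x^d<u_{n+1}\},$$
$$Q_n=\{\tfrac12(u_{n-1}+u_n)\le x^d<\tfrac12(u_n+u_{n+1})\}.$$
The cells $Q_n$, together with $Q_0=D\cap\{x^d<u_*\}$, partition $D$. The *wall* is $\partial D\cap\{x^d>a\}$. Let $\mathcal H_n$ be the class of nonnegative harmonic functions on $U_n$ that vanish continuously on the wall.

### The boundary Harnack principle

We use this classical result, including Carleson's estimate, in the following form [A, Da, W, JK].

> Let $\Omega$ be the region above a Lipschitz graph and let $\xi\in\partial\Omega$. Let $v,w$ be positive and harmonic in $\Omega\cap B(\xi,R)$, vanishing continuously on $\partial\Omega\cap B(\xi,R)$. Then on $\Omega\cap B(\xi,\kappa R)$ we have $v/w\asymp v(\xi')/w(\xi')$ and $v\le Cv(\xi')$, where $\xi'$ lies at height $\kappa R/2$ above $\xi$. The constants, including $\kappa\in(0,1)$, depend only on the dimension and the Lipschitz constant.

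At scale $f_n$, the wall of $U_n$ is locally a Lipschitz graph with uniform constants. Also, $x\mapsto(f_n\tilde x/f(x^d),x^d)$ is a uniformly bi-Lipschitz map of $U_n$ onto a straight cylinder, which supplies Harnack chains. Combining the principle with Harnack's inequality gives two statements.

**(H1)** If $v,w\in\mathcal H_n$ and $w>0$, then on $Q_n$ we have $v/w\asymp v(o_n)/w(o_n)$ and $v\le Cv(o_n)$.

**(H2)** Let $x\in Q_n$ and $0<\rho\le f_n/(100L)$. There is a point $x_\rho\in D\cap B(x,\rho)$, at distance at least $c\rho$ from $\partial D$, such that for all positive $v\in\mathcal H_n$ and $z\in D$,
$$\frac{G(x,z)}{v(x)}\le C\,\frac{G(x_\rho,z)}{v(x_\rho)}\quad\text{if }|z-x|\ge\rho,\qquad v(z)\le Cv(x_\rho)\quad\text{if }|z-x|\le2\rho .$$

In (H2), take $x_\rho=x$ if $\operatorname{dist}(x,\partial D)\ge\kappa\rho/2$. Otherwise take $x_\rho=\xi'$, where $\xi$ is a nearest boundary point and $R=\rho/2$.

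### The $h$-process

For now, let $h$ be any limit of $G(\cdot,y)/G(x_0,y)$ along a sequence with $y^d\to\infty$. By the boundary Harnack principle, these ratios are eventually uniformly bounded on each $\Lambda_n$, and $h$ vanishes continuously on the wall. The strong Markov property gives the first identity below, and dominated convergence gives the second. For $x\in D_n$ and $y^d>u_n$,
$$G(x,y)=W^x[G(X_{T_n},y);T_n<\infty],\qquad h(x)=W^x[h(X_{T_n});T_n<\infty].\tag{1}$$
Thus $T_n<\zeta$ almost surely under both $P^x_y$ and $P^x$. Put
$$\delta_n=\tfrac12\operatorname{dist}(X_{T_n},\partial Q_n).$$

**Lemma 1.**

* **(a)** $h\le C\theta^{n-j}h(o_n)$ on $Q_j$, for $n\ge1$ and $1\le j\le n+1$.
* **(b)** $P^x(T_j<\infty)\le C\theta^{n-j}$ for $x\in\Lambda_n$ and $1\le j<n$. Consequently, $X_t^d\to\infty$ almost surely as $t\uparrow\zeta$.
* **(c)** $P^x(\delta_n\ge cf_n)\ge c$ for $x\in\Lambda_{n-1}$ and $n\ge2$.
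* **(d)** If $\phi$ is bounded on $D_j$ and $h\phi$ is harmonic there, then $\operatorname{osc}_{D_n}\phi\le\theta^{j-n}\operatorname{osc}_{D_j}\phi$ for $1\le n\le j$.

*Proof.* (a) Let $S_k=\sup_{\Lambda_k}h$. Brownian motion started on $\Lambda_k$ is killed before reaching $\Lambda_{k+1}$ with probability at least $c$. So (1) gives $S_k\le\theta S_{k+1}$, and also $h\le S_{j+1}$ on $Q_j$. Finally, $S_{n+2}\le Ch(o_n)$ by (H1) and Harnack's inequality.

(b) The function $v(x)=h(x)P^x(T_j<\infty)$ belongs to $\mathcal H_n$ and is at most $S_j$. Apply (H1) to $v/h$ and use (a).

(c) Let $B=\{z\in\Lambda_n:|\tilde z|\le f_n/2\}$ and $v(x)=W^x[h(X_{T_n});X_{T_n}\in B]$. Then $v\in\mathcal H_{n-1}$. Brownian motion from $o_{n-1}$ survives and first meets $\Lambda_n$ in $B$ with probability at least $c$. Hence $v(o_{n-1})\ge ch(o_{n-1})$ by Harnack's inequality. Apply (H1) to $v/h$.

(d) Let $n<j$, and let $\alpha,\beta$ be the infimum and supremum of $\phi$ on $D_{n+1}$. Both $h(\phi-\alpha)$ and $h(\beta-\phi)$ belong to $\mathcal H_n$. By (H1), on $\Lambda_n$,
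$$\phi-\alpha\ge c(\phi(o_n)-\alpha),\qquad \beta-\phi\ge c(\beta-\phi(o_n)).$$
Hence $\operatorname{osc}_{\Lambda_n}\phi\le(1-c)(\beta-\alpha)$. Optional stopping gives $\phi(x)=E^x\phi(X_{T_n})$ on $D_n$, so the same bound holds on $D_n$. Now iterate. ∎

Let $y\in Q_n$, $3\le k<n$ and $\phi_y=G(\cdot,y)/h$. By (H1) and (1), $\phi_y\asymp\phi_y(o_{n-2})$ on $D_{n-2}$. So (d) gives
$$\phi_y(z)/\phi_y(z')=1+O(\theta^k)\qquad(z,z'\in D_{n-k+1}).\tag{2}$$
In particular, the full limit defining $h$ exists. Letting $j\to\infty$ in (d) confirms that $h$ is minimal harmonic.

## 3. Proof of (ii)

Let $\eta$ be the exit time of Brownian motion from the unit ball, started at the centre. Its Laplace transform is
$$\prod_{k\ge1}(1+2\lambda/j_k^2)^{-1},$$
where the $j_k$ are the positive zeros of the Bessel function $J_{d/2-1}$ [CT, K]. Thus $\eta$ is a sum of independent exponential variables. Log-concavity is preserved by convolution and by nondegenerate weak limits [SW], so $\eta$ has a log-concave density.

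Any log-concave density $q$ with variance $\Sigma^2$ satisfies
$$\int|q(r+t)-q(r)|\,dr\le2|t|\max q\le C|t|/\Sigma.\tag{3}$$
The first inequality holds because $q$ is unimodal. For the second, let $m=\max q=q(r_0)$. Since $\int q=1$, we have $q(r_0\pm e/m)\le m/e$. Log-concavity then gives $q(r)\le m\exp(1-m|r-r_0|/e)$, whence $\Sigma\le C/m$.

Fix $x$, choose $n_0$ with $x\in D_{n_0}$, and work under $P^x$. For $n\ge n_0$, let
$$T_n'=T_n+\delta_n^2\eta_n$$
be the first exit time from $B(X_{T_n},\delta_n)$ after $T_n$. Note that $T_n'<T_{n+1}$.

For Brownian motion started at the centre of a ball, the exit time and exit position are independent, by rotation invariance. The $h$-transform reweights only the exit position. Therefore, given $\mathcal F_{T_n}$, the variable $\eta_n$ has the law of $\eta$ and is independent of the path after $T_n'$. By the strong Markov property, the $\eta_n$ are i.i.d. and independent of
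$$\mathcal G=\sigma\big(T_{n_0},\ X_{T_n},\ T_{n+1}-T_n' : n\ge n_0\big).$$

Given $\mathcal G$, the time $T_N$ is a constant plus $\sum_{n_0\le n<N}\delta_n^2\eta_n$. Its conditional density is therefore log-concave, with variance
$$\Sigma_N^2=\operatorname{Var}(\eta)\sum_{n_0\le n<N}\delta_n^4 .$$
By Lemma 1(c), $E^x[\delta_n^4\wedge1\mid\mathcal F_{T_{n-1}}]\ge c(f_n^4\wedge1)$ for $n>n_0$. Since $\sum f_n^4=\infty$, Lévy's conditional Borel–Cantelli lemma gives $\Sigma_N\to\infty$ almost surely.

Now let $v\le h$ be parabolic on $\dot D$, and put $w=v/h$. Optional stopping gives $w(x,t)=E^xw(X_{T_N},t-T_N)$. The point $X_{T_N}$ is $\mathcal G$-measurable, so conditioning on $\mathcal G$ and using (3) gives
$$|w(x,t)-w(x,t')|\le E^x\Big[1\wedge\frac{C|t-t'|}{\Sigma_N}\Big]\longrightarrow0 .$$
Thus $v$ does not depend on time. It is a harmonic minorant of $h$, hence a multiple of $h$. ∎

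## 4. Proof of (i)

From now on $\sum f_n^2=\infty$ and $\sum f_n^4<\infty$. In particular, $f_n\to0$.

### 4.1. An occupation bound

The next lemma uses the familiar dyadic argument behind the 3G inequality [CFZ].

**Lemma 2.** *Let $F$ be a union of cells $Q_j$ with $j\ge1$ and $f_j\le R$. Let $v>0$ be a Borel function on $D$ whose restriction to $U_n$ belongs to $\mathcal H_n$. Then for $x\in Q_n$,*
$$\int_FG(x,z)\frac{v(z)}{v(x)}\,dz\le CR^2\,\frac{\sup_Fv}{v(o_n)} .$$

*Proof.* Put $\rho_0=f_n/(100L)$. For $\rho\le\rho_0$ we have, everywhere on $D$,
$$\int_FG(\cdot,z)\,dz\le CR^2,\qquad \int_{D\cap B(x,2\rho)}G(\cdot,z)\,dz\le C\rho f_n.\tag{4}$$
To see this, cover the time that killed Brownian motion spends in the set by successive rounds. Each round starts on entering the closure of the set and lasts $R^2$ in the first case, $f_n^2$ in the second. Each round kills the motion with probability at least $c$, so the expected number of rounds is bounded. In the second case, the last coordinate alone shows that a round contributes at most $\int_0^{f_n^2}4\rho(2\pi t)^{-1/2}dt\le C\rho f_n$ on average.

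By (H2) with $\rho=\rho_0$, the first bound in (4), and $v(x_{\rho_0})\asymp v(o_n)$, the integral over $F\setminus B(x,\rho_0)$ satisfies the required estimate.

By (H2) and the second bound in (4), the shell $\rho\le|z-x|<2\rho$ contributes at most $C\rho f_n$. Summing over $\rho=2^{-k}\rho_0$ shows that $B(x,\rho_0)$ contributes at most $Cf_n^2$. This suffices: if $F$ meets that ball, then $R\ge cf_n$, and $\sup_Fv\ge cv(o_n)$ by Harnack's inequality along the axis. ∎

### 4.2. The martingale

**Proposition 3.** *We have $g(u)\to-\infty$. Under every $P^x$, almost surely $\zeta=\infty$ and the finite limit*
$$Z=\lim_{t\to\infty}\big(t+g(X_t^d)\big)$$
*exists. Moreover, $P^{o_n}(|Z-g(u_n)|\le1)\to1$.*

*Proof.* We add a corrector to the elapsed time, as in Gordin's martingale method [G]. For $j\ge1$, let $\sigma_j$ be the total time spent in $Q_j$, and put
$$\psi_j(x)=E^x\sigma_j=\int_{Q_j}G(x,z)\frac{h(z)}{h(x)}\,dz,\qquad m_j=\psi_j(x_0).$$
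Lemmas 2 and 1(a) give
$$\psi_j(x)\le C\theta^{n-j}f_j^2\qquad(x\in Q_n,\ n\ge1,\ j\le n+1).\tag{5}$$
By the strong Markov property on hitting $\overline{Q_j}$, it follows that $\psi_j\le Cf_j^2$ on all of $D$. Hence, for $x,n,j$ as in (5), Kac's moment formula gives
$$E^x\sigma_j^2=2E^x\int_0^\zeta 1_{Q_j}(X_t)\psi_j(X_t)\,dt\le C\theta^{n-j}f_j^4.\tag{6}$$
Since $h\psi_j$ is harmonic on $D_{j-1}$, Lemma 1(d) gives
$$|\psi_j(x)-m_j|\le C\theta^{j-n}f_j^2\qquad(x\in D_{n+1},\ j\ge n+2).\tag{7}$$
Also $\sigma_j\ge\delta_j^2\eta_j$, in the notation of Section 3. So $m_j\ge cf_j^2$ for $j\ge2$ by Lemma 1(c), and $g(u)\to-\sum m_j=-\infty$.

Define
$$\psi=\sum_{j\ge1}(\psi_j-m_j),\qquad b_n=\sum_{j\ge1}\theta^{|n-j|/2}f_j^2 .$$
By (7), the first series converges uniformly on each $D_n$. By Young's convolution inequality,
$$\sum b_n^2\le C\sum f_j^4<\infty .$$
For $x\in Q_n$, the number $-g(x^d)$ differs from $\sum_{j\le n+1}m_j$ by at most $m_n+m_{n+1}$. So (5) and (7) give
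$$|\psi(x)-g(x^d)|\le Cb_n\qquad(x\in Q_n).\tag{8}$$

Let $A_t$ be the time spent outside $Q_0$ up to time $t$. For $t<\zeta$ set
$$M_t=A_t+\psi(X_t)=\sum_{j\ge1}\big(E^x[\sigma_j\mid\mathcal F_t]-m_j\big).$$
Take $n\ge1$ with $u_n\ge x^d$. By (7), $M$ stopped at $T_n$ is a continuous, uniformly integrable martingale. Between $T_n$ and $T_{n+1}$, the net change in $\psi(X)$ is at most $Cb_n$, by (8). The increase of $A$ is at most the time spent in $Q_1\cup\dots\cup Q_{n+1}$ after $T_n$. By (6) and Minkowski's inequality, this time has $L^2$ norm at most $Cb_n$.

Orthogonality of martingale increments and Doob's inequality now give
$$E^x\sup_{T_n\le t<\zeta}|M_t-M_{T_n}|^2\le C\sum_{k\ge n}b_k^2\longrightarrow0.\tag{9}$$
Thus $M_t$ converges almost surely as $t\uparrow\zeta$. Since $X_t^d\to\infty$, the difference $t-A_t$ is eventually constant. By (8), $t+g(X_t^d)$ therefore has a finite limit. As $g(X_t^d)\to-\infty$, this forces $\zeta=\infty$.

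The last assertion follows from (8) and (9) with $x=o_n$, because $P^{o_n}(X\text{ visits }Q_0)\to0$ by Lemma 1(b). ∎

On paths for which $\zeta<\infty$ or the finite limit does not exist, set $Z=\infty$. Deleting an initial segment of duration $r<\zeta$ from a path changes $Z$ to $Z-r$.

### 4.3. The heat kernel

**Proposition 4.** *As $y^d\to\infty$,*
$$H_y(x,t):=\frac{p_{t-g(y^d)}(x,y)}{G(x_0,y)}\longrightarrow H(x,t)$$
*locally uniformly on $D\times\mathbb R$. The limit is parabolic and strictly positive, and $H(x,\cdot)/h(x)$ is the density of $Z$ under $P^x$.*

*Proof.* Under $P^x_y$ the lifetime has density $p_t(x,y)/G(x,y)$, because
$$\int p_t(x,z)G(z,y)\,dz=\int_t^\infty p_r(x,y)\,dr.$$

*Step 1: convergence in law.* Fix $x$ and a Lipschitz function $\varphi$ with $|\varphi|\le1$. We show that
$$E^x_y\varphi(\zeta+g(y^d))\to E^x\varphi(Z)\qquad(y^d\to\infty).\tag{10}$$
Fix $k\ge3$, let $y\in Q_n$ with $n\to\infty$, and put $T=T_{n-k}$. By (2), the density of $P^x_y$ with respect to $P^x$ on $\mathcal F_T$ is $1+O(\theta^k)$. Also
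$$|g(y^d)-g(u_{n-k})|\le m_{n-k}+\dots+m_n\to0.$$
So Proposition 3 gives
$$E^x_y\varphi(T+g(y^d))=E^x\varphi(Z)+O(\theta^k)+o(1).\tag{11}$$

It remains to replace $T$ by $\zeta$. For $z\in\Lambda_{n-k}$, (2) and Lemma 1(b) give
$$P^z_y(T_{n-2k}<\infty)=E^z\Big[\frac{\phi_y(X_{T_{n-2k}})}{\phi_y(z)};\ T_{n-2k}<\infty\Big]\le C\theta^k .$$
So, outside an event of probability at most $C\theta^k$, the time $\zeta-T$ is at most the total time spent in $F=\bigcup_{j\ge n-2k}Q_j$.

Put $v=G(\cdot,x)$. The strong Markov property, (H1) and Harnack's inequality give
$$\sup_Fv\le\sup_{\Lambda_{n-2k-1}}v\le C_kv(o_n),$$
where $C_k$ is independent of $n$. By the symmetry of $G$ and Lemma 2, applied at the point $y$, the $P^x_y$-expected time in $F$ is
$$\int_FG(y,z)\frac{v(z)}{v(y)}\,dz\le CC_k\sup_{j\ge n-2k}f_j^2\longrightarrow0 .$$
Hence (11) holds with $\zeta$ in place of $T$. Letting $k\to\infty$ proves (10).

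*Step 2: convergence of densities.* The function $H_y$ is parabolic on $(D\setminus\{y\})\times\mathbb R$, and
$$\int H_y(x,t)\,dt=G(x,y)/G(x_0,y).$$
So on each compact subset of $D\times\mathbb R$, the $H_y$ are bounded in $L^1$ as $y^d\to\infty$. The interior estimates for the heat equation bound a solution and each of its derivatives on a cylinder by its $L^1$ norm on a larger cylinder [E, §2.3.3]. Every sequence with $y^d\to\infty$ therefore has a subsequence along which $H_y$ converges locally uniformly to a parabolic function $H$.

By (10), for every $x$ and every compactly supported Lipschitz $\varphi$,
$$\int H(x,t)\varphi(t)\,dt=h(x)E^x\varphi(Z).$$
This identifies $H(x,\cdot)/h(x)$ as the density of $Z$. It also determines $H$, so the whole family converges.

*Step 3: positivity.* If $H(x,t)=0$, the strong minimum principle gives $H=0$ on $D\times(-\infty,t]$. Then $Z\ge t$ almost surely under every $P^{o_n}$. This contradicts the last assertion of Proposition 3, since $g(u_n)\to-\infty$. ∎

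Let $P_H^{x,t}$ be the law of the spatial part of the $H$-transform started at $(x,t)$.

**Lemma 5.** *For every $(x,t)\in D\times\mathbb R$, we have $P_H^{x,t}(Z=t)=1$. In particular, $\zeta=\infty$ and $X_r^d\to\infty$ almost surely.*

*Proof.* For $\Gamma\in\mathcal F_r$ and bounded Borel $\varphi$, the Markov property gives
$$\begin{aligned}E^x[1_\Gamma\,\varphi(Z)]&=E^x\Big[1_\Gamma\int\varphi(t)\frac{H(X_r,t-r)}{h(X_r)}\,dt\Big]\\&=\int\varphi(t)\,P_H^{x,t}(\Gamma,\ r<\zeta)\,\frac{H(x,t)}{h(x)}\,dt .\end{aligned}$$
Taking $\varphi=1$ and $\Gamma$ the whole space shows that $P_H^{x,t}(\zeta=\infty)=1$ for almost every $t$. The identity then says that $P_H^{x,t}$ is a version of $P^x(\,\cdot\mid Z=t)$. So $e(x,t)=P_H^{x,t}(Z\ne t)$ vanishes almost everywhere on $D\times\mathbb R$.

For arbitrary $(x,t)$, the Markov property gives
$$e(x,t)=P_H^{x,t}(\zeta\le r)+\int p_r(x,y)\frac{H(y,t-r)}{H(x,t)}\,e(y,t-r)\,dy .$$
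The integral vanishes for almost every $r>0$. Letting $r\downarrow0$ through such values gives $e(x,t)=0$. ∎

### 4.4. Proof of (A)–(D)

Define
$$h_s(x,t)=\frac{H(x,t+s)}{H(x_0,s)}.$$

**Convergence in (A).** Let $x_k^d\to\infty$ and $s_k\to s$. Eventually $g(x_k^d)-s_k<0$, and Proposition 4 gives
$$\dot K\big((x,t),(x_k,g(x_k^d)-s_k)\big)=\frac{H_{x_k}(x,t+s_k)}{H_{x_k}(x_0,s_k)}\longrightarrow h_s(x,t).\tag{12}$$
So all these sequences converge to one Martin boundary point $z_s$, whose kernel is $h_s$.

**(D) and (B).** Under $P_{z_s}^{x,t}$ the path $X$ has law $P_H^{x,t+s}$. By Lemma 5, almost surely $\zeta=\infty$, $X_r^d\to\infty$ and
$$g(X_r^d)-\tau_r\longrightarrow Z-t=s .\tag{13}$$
Taking $r=T(u)$ gives $g(u)-\tau_{T(u)}\to s$. It also shows that different values of $s$ give different laws, which is (B).

Given $X_r=y$, the remaining path has $Z=t+s-r$. The laws of the future from the same point at two different times are thus mutually singular, so the process is not time-homogeneous. The last assertion of (D) follows from Proposition 3.

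**Minimality in (A).** Start the $h_s$-process at $(x_0,0)$, and write $\mathbb E$ for its expectation. Its lifetime is infinite, so the density $p_r(x_0,y)h_s(y,-r)$ of $X_r$ has total mass one. This is the normalization required of a minimal point.

Let $v\le h_s$ be parabolic on $\dot D$, and put $w=v/h_s$. The $h_s$-process has infinite lifetime from every starting point, so the bounded local martingale $(w(\dot X_r))_{r>0}$ is a martingale. Hence, for $(x,t)\in\dot D$ and $r>-t$,
$$v(x,t)=\int p_{t+r}(x,y)\,v(y,-r)\,dy=\mathbb E\big[\dot K((x,t),\dot X_r)\,w(\dot X_r)\big].$$
By (12) and (13), the first factor tends to $h_s(x,t)$ almost surely as $r\to\infty$. The second converges almost surely, to a limit with some mean $\gamma\in[0,1]$. Fatou's lemma gives $v\ge\gamma h_s$.

The same argument applied to $h_s-v$ gives $h_s-v\ge(1-\gamma)h_s$. Therefore $v=\gamma h_s$, and $z_s$ is minimal.

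**(C).** Since $H(x,\cdot)/h(x)$ is a probability density,
$$h(x)=\int H(x,t+s)\,ds=\int h_s(x,t)\,H(x_0,s)\,ds .$$
So we may take $\mu(ds)=H(x_0,s)\,ds$, whose density is smooth and strictly positive. Restricting the integral to $s\le0$ gives the parabolic minorant $h(x)P^x(Z\le t)$. It is strictly increasing in $t$, so it is not a multiple of $h$. ∎
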